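\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\CT}{CT}
\newcommand{\Comp}{\mathscr C}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Biorthogonality for the $q$-Dyson product]
{Biorthogonal polynomials and determinants for the $q$-Dyson product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadell's orthogonality conjecture, proved by K\'arolyi, Lascoux and
Warnaar, suggests that there are Macdonald polynomials with a separate
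parameter for each variable. We construct such polynomials in the
nonsymmetric setting. They form a complete biorthogonal system for the
$q$-Dyson product with arbitrary exponents, and all their norms are given
by a product formula. The $q$-Dyson identity is the first of these norm
evaluations, and Kadell's conjecture follows from the one-row case.

As a consequence, the Toeplitz determinant of the $q$-Dyson product over
the lattice points of any translate of a bounded, permutation-invariant
convex set factors completely. We also extend the Poincar\'e $q$-Dyson
identity, in its tournament form, to a determinant evaluation.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

For $a=(a_1,\dots,a_n)$ a sequence of nonnegative integers, the
$q$-Dyson product is the Laurent polynomial
\[
D(a;x)=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j},
\]
where $(z)_k=(1-z)(1-zq)\cdots(1-zq^{k-1})$. Its constant term,
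conjectured by Andrews \cite{Andrews75} and established by Zeilberger and
Bressoud \cite{ZB85}, is
\begin{equation}\label{Eq_qDyson}
\CT\big[D(a;x)\big]=\qbin{\abs{a}}{a}
:=\frac{(q)_{\abs{a}}}{(q)_{a_1}\cdots(q)_{a_n}},
\end{equation}
with $\abs{a}=a_1+\dots+a_n$. This is the value of $\ip{1}{1}$ for the
$\Rat(q)$-bilinear form
\begin{equation}\label{Eq_form}
\ip{f}{g}=\CT\big[f(x_1,\dots,x_n)\,g(x_1^{-1},\dots,x_n^{-1})\,D(a;x)\big].
\end{equation}
When all the $a_i$ are equal, the form is diagonalised by the
nonsymmetric Macdonald polynomials, and \eqref{Eq_qDyson} is the first of
an infinite family of norm evaluations due to Cherednik and Macdonald
\cite{Cherednik95,Macdonald03}. The \emph{$q$-Dyson orthogonality problem}
asks for an explanation of this kind when the $a_i$ are arbitrary.

The first evidence that one exists came from Kadell \cite{Kadell00}.
Let $\Comp_n$ be the set of sequences $v=(v_1,\dots,v_n)$ of nonnegative
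integers, $\Comp_n(d)$ the subset with $\abs{v}=d$, and $e_k$ the $k$th
unit vector. Put $\sigma_k=a_1+\dots+a_k$, write $h_m$ for the complete
symmetric function, and let $x^{(a)}$ be the alphabet with letters
$q^sx_i$, $0\leq s<a_i$. In the corrected and extended form proved by
K\'arolyi, Lascoux and Warnaar \cite[Theorem 1.3]{KLW15}, Kadell's
conjecture says that for $m\geq1$ and $v\in\Comp_n(m)$,
\begin{equation}\label{Eq_Kadell}
\big\langle h_m\big(x^{(a)}\big),x^v\big\rangle=
\begin{cases}\displaystyle
\frac{q^{\sigma_n-\sigma_k}(1-q^{a_k})(q^{\abs{a}+1})_{m-1}}
{(q^{\abs{a}-a_k+1})_m}\qbin{\abs{a}}{a} & \text{if $v=me_k$},\\[3mm]
0 & \text{otherwise}.
\end{cases}
\end{equation}

Subsequent work has concerned the constant terms
$\ip{h_{\lambda}(x^{(a)})}{x^v}$ for a partition $\lambda$, and their Schur
function analogues. The case where $v$ has distinct parts and rearranges
$\lambda$ is already in \cite{KLW15}. Cai \cite{Cai14} showed that they
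vanish unless the decreasing rearrangement of $v$ dominates $\lambda$.
Zhou \cite{Zhou21a,Zhou21b} evaluated them for all rearrangements $v$ of
$\lambda$, and in \cite{Zhou20} found a variant whose value at $v=\lambda$
is always a product. Huang, Jiang and Zhou \cite{HJZ26} extended the
results of \cite{Cai14,Zhou21b} to a two-component weight. These theorems
exhibit triangular matrices of constant terms, but they do not yield an
orthogonal system or its norms. The orthogonality problem is listed as
open in \cite{Zhou21a,Zhou21b}, and again in 2026 in \cite{HJZ26}.

\medskip

We solve the problem by means of biorthogonal polynomials. To state the
result we need two orders on $\Z^n$. Fix $\theta\in\Real^n$ which is
\emph{generic}, meaning that $\theta_i-\theta_j\notin\Z$ for $i\neq j$.
The \emph{standard} choice is $0\leq\theta_1<\dots<\theta_n<1$. Only
vectors with $\abs{u}=\abs{v}$ will be compared. We write $u<v$ if the
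increasing rearrangement of $u+\theta$ is lexicographically greater than
that of $v+\theta$. We write $u\preceq v$ if
\begin{equation}\label{Eq_Bruhat}
\sum_{i=1}^n\lceil u_i+\theta_i-s\rceil_+\leq
\sum_{i=1}^n\lceil v_i+\theta_i-s\rceil_+\quad\text{for all $s\in\Real$},
\end{equation}
where $y_+=\max\{y,0\}$. In each degree the first order is total and
refines the second, which is modelled on the counting criterion for the
affine Bruhat order \cite{BB96}.

Next define
\[
B(g;b,c)=\frac{(q)_g\,(q)_{g+b+c}}{(q)_{g+b}\,(q)_{g+c}}.
\]
For $v\in\Z^n$ put $z=v+\theta$ and
\begin{equation}\label{Eq_norm}
N_v=\prod_{1\leq i<j\leq n}B(g_{ij};a_i,a_j),\qquad
g_{ij}=\big\lfloor\abs{z_i-z_j}\big\rfloor+\sum_k a_k,
\end{equation}
where the sum is over those $k$ for which $z_k$ lies strictly between
$z_i$ and $z_j$.

\begin{theorem}\label{Thm_main}
Let $a\in\Comp_n$ and let $\theta$ be generic. There are unique Laurent
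polynomials
\[
P_v,\,Q_v\in x^v+\sum_{u<v}\Rat(q)\,x^u\qquad(v\in\Z^n)
\]
such that $\ip{P_u}{Q_v}=0$ for $u\neq v$. Their norms are
\begin{equation}\label{Eq_main-norm}
\ip{P_v}{Q_v}=\ip{P_v}{x^v}=N_v.
\end{equation}
Moreover,
\begin{equation}\label{Eq_main-zero}
\ip{P_v}{x^u}=0\quad\text{unless $v\preceq u$},
\end{equation}
and $Q_v$ only contains monomials $x^u$ with $u\preceq v$.
\end{theorem}

For standard $\theta$ we have $P_0=Q_0=1$, and $N_0$ telescopes to the
right-hand side of \eqref{Eq_qDyson}. The cases $v=me_k$ give
\eqref{Eq_Kadell}. For equal exponents and standard $\theta$, the $P_v$
are the nonsymmetric Macdonald polynomials and \eqref{Eq_main-norm} is
their norm formula. These specialisations are explained in
Section~\ref{Sec_special}. The proof of the theorem is constructive:
$P_v$ is built in $n-1$ steps, one variable at a time.

Theorem~\ref{Thm_main} leads to an extension of \eqref{Eq_qDyson} which
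mentions only the coefficients of the $q$-Dyson product. Call
$S\subset\Z^n$ an \emph{ideal} if $u\preceq v\in S$ implies $u\in S$.

\begin{theorem}\label{Thm_det}
For $a\in\Comp_n$, $\theta$ generic and $S$ a finite ideal,
\begin{equation}\label{Eq_det}
\det_{u,v\in S}\Big(\CT\big[x^{u-v}D(a;x)\big]\Big)=\prod_{v\in S}N_v.
\end{equation}
In particular, let $K\subset\Real^n$ be bounded, convex and
$\Symm_n$-invariant, and let $\xi\in\Real^n$. Then \eqref{Eq_det} holds for
$S=\{v\in\Z^n:v+\xi\in K\}$, with $\theta=\xi+\eta(1,2,\dots,n)$ and
$\eta>0$ sufficiently small.
\end{theorem}

Thus $S$ may consist of the lattice points in a simplex $\Comp_n(d)$, a
cube $[0,m]^n$, a permutohedron, or a Euclidean ball with any centre and
radius. For $S=\{0\}$ we recover \eqref{Eq_qDyson}. For $S=\Comp_2(c-1)$
the product is $\prod_{g=0}^{c-1}B(g;a_1,a_2)$, MacMahon's generating
function for plane partitions in an $a_1\times a_2\times c$ box. For the
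six permutations of $(1,1,0,0)$ it is
\[
\qbin{\abs{a}}{a}^6\,
\frac{(1-q)(1-q^{1+\abs{a}})^5}{\prod_{i<j}(1-q^{1+a_i+a_j})}
\prod_{i=1}^4\frac{1-q^{1+a_i}}{1-q^{1+\abs{a}-a_i}}.
\]

\medskip

In \cite{KLW15}, Kadell's conjecture is deduced from a deformation of
\eqref{Eq_qDyson} involving a Poincar\'e polynomial
\cite[Theorem 1.2]{KLW15}. As shown there, this deformation is equivalent
to Bressoud and Goulden's evaluation \cite{BG85} of the constant term of
\[
D_T(a;x)=\prod_{(i,j)\in T}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j-1}
\]
for every tournament $T$ on $[n]=\{1,\dots,n\}$. That result is also the
first member of a family of determinants. For integers
$0\leq\mu_1\leq\dots\leq\mu_n$ and a permutation $w\in\Symm_n$ with
$\ell(w)$ inversions, let
\begin{equation}\label{Eq_M}
M_{\mu,w}=\prod_{k=1}^n\prod_{i=1}^{w(k)-1}
B\bigg(\mu_k+\sum_{\substack{h<k\\ w(h)>i}}a_{w(h)};\,a_i,\,a_{w(k)}-1\bigg).
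\end{equation}

\begin{theorem}\label{Thm_tour}
Let $a_1,\dots,a_n$ be positive integers and $d\geq0$. Then
\[
\det_{u,v\in\Comp_n(d)}\Big(\CT\big[x^{u-v}D_T(a;x)\big]\Big)=
\begin{cases}\displaystyle
\prod_{\abs{\mu}+\ell(w)=d}M_{\mu,w} & \text{if $T=\{(i,j):i<j\}$},\\[5mm]
0 & \text{if $T$ is nontransitive}.
\end{cases}
\]
\end{theorem}

Other transitive tournaments follow by relabelling. For $d=0$ the product
telescopes to $\prod_k\qbin{\sigma_k-1}{a_k-1}$, which gives the
tournament form of \cite[Theorem 1.2]{KLW15}.

\medskip

In Section~\ref{Sec_split} we adapt a splitting formula of Cai to a
multiparameter version of the Mimachi--Noumi kernel.
Section~\ref{Sec_main} contains the proof of Theorem~\ref{Thm_main} and
its special cases. In Section~\ref{Sec_det} we deduce
Theorem~\ref{Thm_det} and replace the $q^{a_i}$ by continuous parameters.
Tournaments are treated in Section~\ref{Sec_tour}. None of the constant
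term identities quoted above is used in the proofs.

\section{A splitting lemma}\label{Sec_split}

In this section we handle two products at once. Fix $\eps\in\{0,1\}$,
assume that all $a_i\geq\eps$, and for $I\subseteq[n]$ put
\[
D_I=\prod_{\substack{i,l\in I\\ i<l}}(x_i/x_l)_{a_i}(qx_l/x_i)_{a_l-\eps}.
\]
The form $\ip{\cdot}{\cdot}$ is defined as in \eqref{Eq_form}, with weight
$D_{[n]}$. We take $\eps=0$ in Sections~\ref{Sec_main} and \ref{Sec_det},
and $\eps=1$ in Section~\ref{Sec_tour}.

For $i,j\in[n]$ define
\[
L_{ij}=\begin{cases}
\{0,\dots,a_i-1\} & \text{if $i<j$},\\
\{0,\dots,a_i-\eps\} & \text{if $i=j$},\\
\{1,\dots,a_i-\eps\} & \text{if $i>j$},
\end{cases}
\qquad\text{and}\qquad b_{ij}=\abs{L_{ij}}.
\]
Let $X_j^I$ be the alphabet $\{q^sx_i:i\in I,\ s\in L_{ij}\}$, and for
$u\in\Comp_n$ set
\[
p_u^I=\prod_{j=1}^n h_{u_j}\big(X_j^I\big).
\]
The superscript is omitted when $I=[n]$. For $\eps=0$ and $t_i=q^{a_i}$
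the generating function of the $p_u$ is
\begin{equation}\label{Eq_kernel}
\sum_{u\in\Comp_n}p_u\,y^u=
\prod_{i<j}\frac{(t_ix_iy_j)_{\infty}}{(x_iy_j)_{\infty}}
\prod_i\frac{(qt_ix_iy_i)_{\infty}}{(x_iy_i)_{\infty}}
\prod_{i>j}\frac{(qt_ix_iy_j)_{\infty}}{(qx_iy_j)_{\infty}}.
\end{equation}
With all $t_i$ equal this is the kernel of Mimachi and Noumi \cite{MN98},
a $q$-analogue of Sahi's kernel \cite{Sahi96}. For unequal parameters,
Zhou \cite{Zhou20} used the alphabets $x^{(a)}\cup\{x_j/q\}$, which agree
with the $X_j$ at $q=1$.

The next lemma is a variant of Cai's splitting formula
\cite[Proposition 4.2]{Cai14} and is proved by his method; compare also
\cite[Lemma 3.3]{MN98}. Note that $j$ need not belong to $I$.

\begin{lemma}\label{Lem_split}
For $\emptyset\neq I\subseteq[n]$, $j\in[n]$ and $m\geq0$,
\begin{equation}\label{Eq_split}
h_m\big(X_j^I\big)D_I=\sum_{i\in I}x_i^mA_i\,D_{I\setminus i}
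\prod_{l\in I\setminus i}(x_i/x_l)^{b_{lj}-b_{li}},
\end{equation}
where $A_i$ is a polynomial over $\Rat(q)$ in the ratios $x_i/x_l$,
$l\in I\setminus i$. If $I=[n]$, the $A_i$ can be chosen so that $A_j$ has
constant term $\qbin{m+\abs{X_j}-1}{a_j-\eps}$.
\end{lemma}

\begin{proof}
Let $i\neq l$ and $y=x_i/x_l$. Then
\[
y^{b_{li}}D_{\{i,l\}}=\prod_{s\in L_{il}}(1-q^sy)\prod_{s\in L_{li}}(y-q^s)
\]
is a polynomial in $y$. It vanishes at $y=q^k$ for every $k$ in
$Z_{il}:=L_{li}\cup(-L_{il})$. We claim that
\begin{equation}\label{Eq_difference}
s'-s\in Z_{il}\quad\text{for all $s\in L_{ij}$ and $s'\in L_{lj}$}.
\end{equation}
Since $Z_{li}=-Z_{il}$ we may assume that $i<l$, so that
$Z_{il}=\{1-a_i,\dots,a_l-\eps\}$. Clearly $s'-s\leq a_l-\eps$. If $j<l$
then $s'\geq1$ and $s\leq a_i$. Otherwise $j>i$, and then $s'\geq0$ and
$s\leq a_i-1$. This proves \eqref{Eq_difference}.

Suppose first that $X_j^I$ is empty. If $m>0$ take all $A_i=0$. If $m=0$
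take $A_i=\prod_{l\in I\setminus i}(x_i/x_l)^{b_{li}}D_{\{i,l\}}$ for one
$i$, and zero for the others.

Otherwise we apply the partial fraction formula
\begin{equation}\label{Eq_Lagrange}
h_m(X)=\sum_{z\in X}\frac{z^m}{\prod_{z'\in X\setminus z}(1-z'/z)}
\end{equation}
to $X=X_j^I$. Collecting the letters $z=q^sx_i$ with the same $i$ gives
\eqref{Eq_split} with
\[
A_i=\sum_{s\in L_{ij}}\frac{q^{sm}}{\prod_{s'\in L_{ij}\setminus s}(1-q^{s'-s})}
\prod_{l\in I\setminus i}
\frac{(x_i/x_l)^{b_{li}}D_{\{i,l\}}}{\prod_{s'\in L_{lj}}(x_i/x_l-q^{s'-s})}.
\]
By \eqref{Eq_difference} the factor indexed by $l$ is a polynomial in
$x_i/x_l$. For $i=j$ its constant term is $q^{sb_{lj}}$. Hence, for
$I=[n]$, a second use of \eqref{Eq_Lagrange} shows that the constant term
of $A_j$ is
\[
h_{m+\abs{X_j}-b_{jj}}\big(1,q,\dots,q^{b_{jj}-1}\big)
=\qbin{m+\abs{X_j}-1}{b_{jj}-1}.\qedhere
\]
\end{proof}

After an application of the lemma we can remove $x_i$ from the other
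alphabets by
\begin{equation}\label{Eq_branch}
h_m\big(X_l^I\big)\in\sum_{k=0}^m\Rat(q)\,x_i^k\,
h_{m-k}\big(X_l^{I\setminus i}\big).
\end{equation}

We write $v^{(j)}$ for $v$ with its $j$th entry deleted. Any object
indexed by $v^{(j)}$ is understood to be formed with the $n-1$ variables
and parameters that remain after deleting $x_j$, $a_j$ and $\theta_j$. For
instance,
\begin{equation}\label{Eq_stable}
\prod_{l\neq j}h_{u_l}(X_l)\Big|_{x_j=0}=p_{u^{(j)}}.
\end{equation}
The indicator function is denoted by $\chi$.

\begin{lemma}\label{Lem_peel}
Let $u\in\Comp_n$, $v\in\Z^n$ and $j\in[n]$ satisfy
\[
v_i\leq u_j+\eps\big(j-i-\chi(i<j)\big)\quad\text{for all $i\in[n]$}.
\]
Then
\[
\ip{p_u}{x^v}=\delta_{u_j,v_j}
\qbin{u_j+\abs{a}-\eps(n-j+1)}{a_j-\eps}
\big\langle p_{u^{(j)}},x^{v^{(j)}}\big\rangle,
\]
where the last factor is $1$ if $n=1$.
\end{lemma}

\begin{proof}
We have $\abs{X_j}=\abs{a}+1-\eps(n-j+1)$. Apply Lemma~\ref{Lem_split} to
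$h_{u_j}(X_j)D_{[n]}$ and multiply by the other factors of $p_u$. For
$i\neq j$, every monomial in the $i$th summand has degree in $x_i$ at least
\[
u_j+\abs{X_j}-\abs{X_i}+b_{ii}-b_{ij}=u_j+1+\eps\big(j-i-\chi(i<j)\big)>v_i.
\]
So only the $j$th summand can contain $x^v$. That summand is $x_j^{u_j}$
times a polynomial in $x_j$. Since $v_j\leq u_j$ we may set $x_j=0$ in this
polynomial, and \eqref{Eq_stable} completes the proof.
\end{proof}

\section{Theorem~\ref{Thm_main}}\label{Sec_main}

Throughout this section $\eps=0$. We first show that the $p_u$ pair
triangularly with the monomials. We then use them to pass from $n-1$ to
$n$ variables.

\subsection{The two orders}

\begin{lemma}\label{Lem_orders}
Let $\theta$ be generic and $u,v\in\Z^n$.
\begin{enumerate}
\item If $u<v$ then $\min(u+\theta)\geq\min(v+\theta)$. In particular each
$v$ has finitely many predecessors.
\item If $u_k=v_k$, then $u<v$ is equivalent to $u^{(k)}<v^{(k)}$, and
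$u\preceq v$ is equivalent to $u^{(k)}\preceq v^{(k)}$.
\item If $u\preceq v$ then $u\leq v$. In particular $\preceq$ is a partial
order.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition. Let $\abs{u}=\abs{v}$ with $u\neq v$,
and put $J=\{i:u_i\neq v_i\}$. By genericity the $2\abs{J}$ numbers
$u_i+\theta_i$ and $v_i+\theta_i$, $i\in J$, are distinct, and $u<v$ holds
exactly when the least of them is an entry of $v+\theta$. Together with
\eqref{Eq_Bruhat} this gives (2).

For (3), suppose that $v<u$, so that the least of these numbers is some
$u_k+\theta_k$. Take $s=u_k+\theta_k+1$. Then
$\lceil u_k+\theta_k-s\rceil=-1$, whereas
$\lceil v_i+\theta_i-s\rceil\geq0$ for all $i\in J$. Therefore
\[
\sum_{i\in J}\lceil v_i+\theta_i-s\rceil_+
=\sum_{i\in J}\lceil v_i+\theta_i-s\rceil
=\sum_{i\in J}\lceil u_i+\theta_i-s\rceil
<\sum_{i\in J}\lceil u_i+\theta_i-s\rceil_+,
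\]
and $u\not\preceq v$.
\end{proof}

For $c\in\Z^n$ put $\phi_c(v)=\sum_i(v_i-c_i)_+$. Condition
\eqref{Eq_Bruhat} says that
\begin{equation}\label{Eq_phi}
\phi_c(u)\leq\phi_c(v)\quad\text{for all $c$ of the form }
c_i=\lfloor s-\theta_i\rfloor,\ s\in\Real.
\end{equation}
If $\theta\in[0,1)^n$, each such $c$ lies in $\{r,r+1\}^n$ for some
integer $r$.

\subsection{Triangularity}

For $u\in\Comp_n$ choose $w\in\Symm_n$ with
$u_{w(1)}\leq\dots\leq u_{w(n)}$. Applying Lemma~\ref{Lem_peel} repeatedly
to a largest part of $u$ gives
\begin{equation}\label{Eq_beta}
\beta_u:=\ip{p_u}{x^u}=\prod_{h=1}^n
\qbin{u_{w(h)}+a_{w(1)}+\dots+a_{w(h)}}{a_{w(h)}}\neq0.
\end{equation}
For a partition $u$, Zhou \cite{Zhou20} obtained the same product with his
alphabets, up to a power of $q$, together with a vanishing result of
lexicographic type. We need vanishing with respect to $\preceq$, and for
all $\theta\in[0,1)^n$ simultaneously. The proof refines the induction
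used by Cai \cite{Cai14} for dominance order.

\begin{proposition}\label{Prop_tri}
Let $\theta\in[0,1)^n$ be generic, $u\in\Comp_n$ and $v\in\Z^n$. Then
$\ip{p_u}{x^v}=0$ unless $u\preceq v$.
\end{proposition}

\begin{proof}
Suppose that $x^v$ occurs in $p_uD_{[n]}$. By homogeneity
$\abs{u}=\abs{v}$, and by \eqref{Eq_phi} it suffices to show that
$\phi_c(u)\leq\phi_c(v)$ for every $c\in\{r,r+1\}^n$. If $r<0$ then
$\phi_c(u)=\abs{u}-\abs{c}=\abs{v}-\abs{c}\leq\phi_c(v)$. So fix $r\geq0$.
We prove the following statement by induction on $\abs{I}$.

\smallskip
\emph{Let $I\subseteq[n]$, $u\in\Comp_n$ and $c\in\{r,r+1\}^n$, with
$c_l=r+1$ for all $l\notin I$. If $v\in\Z^I$ and $x^v$ occurs in
$p_u^ID_I$, then}
\begin{equation}\label{Eq_claim}
\sum_{l\in I}(v_l-c_l)_+\geq\phi_c(u).
\end{equation}

If $I$ is empty then $p_u^I=0$ unless $u=0$, and $\phi_c(0)=0$. Now let
$I$ be nonempty. We may assume that $\phi_c(u)>0$, and we choose $j\in[n]$
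with $u_j>c_j$. Apply Lemma~\ref{Lem_split} to the $j$th factor of
$p_u^I$, noting that $b_{lj}-b_{li}=\delta_{lj}$ for $l\neq i$. Then apply
\eqref{Eq_branch} to the other factors. It follows that for some $i\in I$,
\begin{equation}\label{Eq_monomial}
x^v=x^{v'}\,x_i^{u_j+\kappa}\,(x_i/x_j)^{\tau}
\prod_{l\in I\setminus i}(x_i/x_l)^{f_l}.
\end{equation}
Here $f_l\geq0$, and $x^{v'}$ occurs in
$p_{u'}^{I\setminus i}D_{I\setminus i}$ for some $u'$ with $u'_j=0$ and
$0\leq u'_l\leq u_l$. The remaining exponents are
\[
\kappa=\sum_{l\neq j}(u_l-u'_l)\qquad\text{and}\qquad
\tau=\chi(i\neq j)\,(r+1-c_j).
\]
To justify $\tau$, observe that $c_j=r$ forces $j\in I$, and then
\eqref{Eq_split} supplies a factor $x_i/x_j$ for $i\neq j$. If $c_j=r+1$,
that factor, when present, is absorbed into $f_j$.

Obtain $c'$ from $c$ by setting the entries in positions $i$ and $j$ equal
to $r+1$. By \eqref{Eq_monomial},
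\[
v_i-c_i=u_j+\kappa+\tau-c_i+\sum_lf_l,\qquad
v_l-c_l=v'_l-c'_l-f_l\quad(l\in I\setminus i).
\]
The induction hypothesis applies to $(I\setminus i,u',c')$, and yields
\[
\sum_{l\in I}(v_l-c_l)_+\geq u_j+\kappa+\tau-c_i+\phi_{c'}(u').
\]
On the other hand,
\[
\phi_{c'}(u')\geq\sum_{l\neq j}(u_l-c_l)_+-\kappa-\chi(i\neq j)(r+1-c_i).
\]
Whether or not $i=j$, we have $\tau-c_i-\chi(i\neq j)(r+1-c_i)=-c_j$.
Since $u_j>c_j$, the last two inequalities add up to \eqref{Eq_claim}.
\end{proof}

By the proposition and \eqref{Eq_beta}, the matrix
$(\ip{p_u}{x^v})_{u,v\in\Comp_n(d)}$ is triangular and invertible. Hence
the $p_u$ with $u\in\Comp_n(d)$ form a basis of the homogeneous
polynomials of degree~$d$.

\subsection{Proof of Theorem~\ref{Thm_main}}

We alternate between multiplying by a monomial and adjoining a variable.
For equal parameters, inductions of this shape occur in the integral
formulas of Awata, Odake and Shiraishi \cite{AOS96} and in Knop's
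construction of interpolation polynomials \cite{Knop97}.

\begin{proposition}\label{Prop_P}
For every $a\in\Comp_n$, generic $\theta$ and $v\in\Z^n$ there exists
$P_v\in x^v+\sum_{u<v}\Rat(q)x^u$ which satisfies \eqref{Eq_main-zero} and
$\ip{P_v}{x^v}=N_v$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ take $P_v=x^v$. Let $n\geq2$.

For $b\in\Z^n$ and $s\in\Real$, the translation $u\mapsto u+b$ carries the
orders and the numbers $N_u$ defined by $\theta$ to those defined by
$\theta-b-(s,\dots,s)$. Also $\ip{x^bf}{x^bg}=\ip{f}{g}$. Let $z_k$ be the
least entry of $z=v+\theta$. By these remarks we may replace each $v_i$
and $\theta_i$ by the integer and fractional part of $z_i-z_k$. Thus we
may assume that
\[
v\in\Comp_n,\qquad\theta\in[0,1)^n,\qquad v_k=\theta_k=0.
\]
By genericity, $\theta_i>0$ for $i\neq k$.

Write $u'$ for $u^{(k)}$, and let $F=\{u\in\Comp_n(\abs{v}):u_k=0\}$. The
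induction hypothesis provides $P_{v'}$, which has no negative exponents by
Lemma~\ref{Lem_orders}(1). We can therefore expand it in the basis
$p_{u'}$, and we use the same coefficients to define $P_v$:
\begin{equation}\label{Eq_lift}
P_{v'}=\sum_{u\in F}\gamma_u\,p_{u'},\qquad
P_v:=\sum_{u\in F}\gamma_u\,p_u.
\end{equation}

\emph{Leading term.} By \eqref{Eq_stable}, $P_v$ reduces to $P_{v'}$ at
$x_k=0$. By Lemma~\ref{Lem_orders}(2), the part of $P_v$ which is free of
$x_k$ is therefore $x^v$ plus lower terms. Any other monomial $x^u$ of
$P_v$ has $u\in\Comp_n$ and $u_k>0$. All entries of $u+\theta$ are then
positive, while $v_k+\theta_k=0$. So $u<v$.

\emph{Vanishing.} Suppose that $u'$ is $\preceq$-minimal subject to
$\gamma_u\neq0$. Proposition~\ref{Prop_tri} in $n-1$ variables gives
$\ip{P_{v'}}{x^{u'}}=\gamma_u\beta_{u'}\neq0$, so that $v'\preceq u'$.
Consequently $v'\preceq u'$, and hence $v\preceq u$, for every $u$ with
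$\gamma_u\neq0$. Proposition~\ref{Prop_tri} in $n$ variables now gives
\eqref{Eq_main-zero}.

\emph{Norm.} It also follows that only $u=v$ contributes when the two sums
in \eqref{Eq_lift} are paired with $x^{v'}$ and $x^v$. Thus
$N_{v'}=\gamma_v\beta_{v'}$ and $\ip{P_v}{x^v}=\gamma_v\beta_v$. In
\eqref{Eq_beta} take the permutation $w$ which sorts $v+\theta$. Then
$w(1)=k$, and for $j=w(h)$ with $h\geq2$ we have
$g_{kj}=v_j+a_{w(2)}+\dots+a_{w(h-1)}$. Hence
\[
\frac{\beta_v}{\beta_{v'}}=\prod_{j\neq k}
\qbin{g_{kj}+a_k+a_j}{a_j}\bigg/\qbin{g_{kj}+a_j}{a_j}
=\prod_{j\neq k}B(g_{kj};a_k,a_j).
\]
Since $z_k$ is the least entry of $z$, deleting it does not change
$g_{ij}$ for $i,j\neq k$. The last product therefore equals $N_v/N_{v'}$,
and $\ip{P_v}{x^v}=N_v$.
\end{proof}

To construct $Q_v$, let $S$ be the finite set $\{u:u\preceq v\}$. The
matrix $(\ip{P_y}{x^u})_{y,u\in S}$ is triangular, with nonzero diagonal
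entries $N_y$. So there is a linear combination $Q_v$ of the $x^u$,
$u\in S$, such that $\ip{P_y}{Q_v}=\delta_{yv}N_v$ for all $y\in S$. The
equation for $y=v$ shows that $x^v$ has coefficient $1$ in $Q_v$. For
$y\notin S$ we have $\ip{P_y}{Q_v}=0$ by \eqref{Eq_main-zero}.

Finally, let $\tilde P_v,\tilde Q_v$ be another biorthogonal system of the
required triangular form. Then $\tilde P_v$ is orthogonal to all
$\tilde Q_u$ with $u<v$. These span the same space as the $Q_u$ with
$u<v$. Writing $\tilde P_v=P_v+\sum_{u<v}c_uP_u$ and pairing with $Q_u$, we
find $c_uN_u=0$. Hence $\tilde P_v=P_v$, and in the same way
$\tilde Q_v=Q_v$. This completes the proof of Theorem~\ref{Thm_main}.

\subsection{Kadell and Macdonald}\label{Sec_special}

We first recover \eqref{Eq_Kadell}. Given $k$, choose a generic
$\theta\in[0,1)^n$ whose largest entry is $\theta_k$. Then $\Comp_n(m)$
consists of $me_k$ and its predecessors for $<$. By
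Proposition~\ref{Prop_tri}, $p_{me_k}=h_m(X_k)$ is orthogonal to $x^u$ for
all $u<me_k$. Comparing leading coefficients gives
\[
h_m(X_k)=\qbin{m+a_k}{m}P_{me_k}.
\]
In this case Theorem~\ref{Thm_main} says that for $v\in\Comp_n(m)$,
\begin{equation}\label{Eq_onerow}
\ip{h_m(X_k)}{x^v}=\delta_{v,me_k}\,\beta_{me_k}=\delta_{v,me_k}
\qbin{m+\abs{a}}{a_k}\qbin{\abs{a}-a_k}{a^{(k)}}.
\end{equation}
Let $Y_k$ have letters $q^sx_i$, where $0\leq s<a_i$ for $i\leq k$ and
$0<s\leq a_i$ for $i>k$. Then
$X_k=Y_k\cup\{q^{a_k}x_k\}=Y_{k-1}\cup\{x_k\}$, which implies
\[
(1-q^{a_k})h_m(X_k)=h_m(Y_k)-q^{a_k}h_m(Y_{k-1}).
\]
Since $Y_n=x^{(a)}$ and $Y_0=qx^{(a)}$, telescoping gives
\[
(1-q^{m+\abs{a}})\,h_m\big(x^{(a)}\big)
=\sum_{k=1}^nq^{\sigma_n-\sigma_k}(1-q^{a_k})\,h_m(X_k).
\]
Pairing this with $x^v$ and using \eqref{Eq_onerow} yields
\eqref{Eq_Kadell}.

Next let $a=(k,\dots,k)$ and let $\theta$ be standard. In the conventions
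of \cite[Section 2]{HHL08}, the nonsymmetric Macdonald polynomial
$E_v(x;q,t)$ is $x^v$ plus terms lower in the Bruhat order, and
\[
\big\langle E_u(x;q,q^k),E_v(x;q^{-1},q^{-k})\big\rangle=0
\quad\text{for $u\neq v$}.
\]
The Bruhat order is generated by two relations. If $i<j$ and $v_i<v_j$,
then $v$ exceeds the vector $(ij)v$ with these two entries interchanged.
If moreover $v_j-v_i>1$, then $(ij)v$ exceeds $v+e_i-e_j$. Both relations
hold for $<$. By uniqueness, $P_v=E_v(x;q,q^k)$ and
$Q_v=E_v(x;q^{-1},q^{-k})$.

For unequal exponents the asymmetry between $P_v$ and $Q_v$ in
Theorem~\ref{Thm_main} cannot be removed. For example, if $a=(1,0,0)$ and
$\theta$ is standard, then $P_{(0,1,1)}=(x_1+x_2)(x_1+x_3)$. This contains
$x_1^2$, although $(2,0,0)\not\preceq(0,1,1)$. By uniqueness, there is in
general no biorthogonal system in which both families are triangular for
$\preceq$. We do not know whether the $P_v$ are eigenfunctions of an
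analogue of Cherednik's operators.

\section{Theorem~\ref{Thm_det} and continuous parameters}\label{Sec_det}

\subsection{Proof of Theorem~\ref{Thm_det}}

Let $S$ be a finite ideal. By triangularity we can write
$x^u=\sum_{y\leq u}C_{uy}P_y$ with $C_{uu}=1$. If $v\in S$, then
\eqref{Eq_main-zero} shows that $\ip{P_y}{x^v}=0$ for $y\notin S$.
Therefore
\[
\CT\big[x^{u-v}D(a;x)\big]=\sum_{y\in S}C_{uy}\ip{P_y}{x^v}
\quad\text{for $u,v\in S$}.
\]
The right-hand side is the product of two triangular matrices, with
diagonal entries $1$ and $N_y$ respectively. This proves \eqref{Eq_det}.

It remains to show that $\{v\in\Z^n:v+\xi\in K\}$ is an ideal. The vectors
$c$ in \eqref{Eq_phi} are exactly those with
$c_i=r+\lfloor\theta_j-\theta_i\rfloor$ for some $r\in\Z$ and $j\in[n]$.
So $\preceq$, like $N_v$, depends on $\theta$ only through the integers
$\lfloor\theta_j-\theta_i\rfloor$. For small $\eta>0$ the vector
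$\theta=\xi+\eta(1,\dots,n)$ is generic, and these integers do not depend
on $\eta$.

Let $u\preceq v$. Integrate \eqref{Eq_Bruhat} over $t\leq s\leq t+1$, using
\[
\int_t^{t+1}\lceil y-s\rceil_+\,ds=(y-t)_+,
\]
and let $\eta$ tend to $0$. We obtain
\[
\sum_i(u_i+\xi_i-t)_+\leq\sum_i(v_i+\xi_i-t)_+\quad\text{for all $t\in\Real$}.
\]
For two vectors with the same sum, these inequalities say that $u+\xi$ is
majorised by $v+\xi$. By the theorems of Hardy--Littlewood--P\'olya and
Rado \cite{MO79}, this is equivalent to $u+\xi$ lying in the convex hull of
the permutations of $v+\xi$. Hence $v+\xi\in K$ implies $u+\xi\in K$, as
required.

\subsection{Beyond integer exponents}

Let $q,t_1,\dots,t_n$ be complex numbers with $0<\abs{q}<1$ and
$\abs{t_i}<1$. Replace $D(a;x)$ by
\[
\prod_{1\leq i<j\leq n}
\frac{(x_i/x_j)_{\infty}(qx_j/x_i)_{\infty}}
{(t_ix_i/x_j)_{\infty}(qt_jx_j/x_i)_{\infty}},
\]
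and interpret $\CT$ as the average over the torus
$\abs{x_1}=\dots=\abs{x_n}=1$. Both $N_v$ and $\beta_u$ are quotients of
products of factorials $(q)_{m+\sum_{i\in I}a_i}$ with $m\geq0$. Replace
each of these by $(q)_{\infty}/(q^{m+1}\prod_{i\in I}t_i)_{\infty}$.

\begin{proposition}
With these replacements, Theorems~\ref{Thm_main} and \ref{Thm_det} hold
over $\mathbb C$.
\end{proposition}

\begin{proof}
Define $p_u$ by \eqref{Eq_kernel}. Its coefficients are polynomials in the
$t_i$, and $p_u|_{x_k=0}=p_{u^{(k)}}$ when $u_k=0$. Both $\ip{p_u}{x^v}$ and
the product $\beta_u$ are holomorphic in the polydisc $\abs{t_i}<1$, where
$\beta_u$ has no zeros. Equation \eqref{Eq_beta} and
Proposition~\ref{Prop_tri} hold whenever each $t_i$ is a positive power of
$q$. These powers accumulate at $0$, so the identity theorem, applied to
one variable at a time, extends both statements to the polydisc. The rest
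of the two proofs is unchanged.
\end{proof}

\section{An application to tournaments}\label{Sec_tour}

In this section we prove Theorem~\ref{Thm_tour}. We take $\eps=1$, so that
all $a_i$ are positive and $D_{[n]}=D_T(a;x)$ for $T=\{(i,j):i<j\}$.

\subsection{Transitive tournaments}

Given integers $0\leq\mu_1\leq\dots\leq\mu_n$ and $w\in\Symm_n$, define
$u\in\Comp_n$ by adding $\mu$ to the inversion table of $w$:
\begin{equation}\label{Eq_code}
u_{w(k)}=\mu_k+\abs{\{h<k:w(h)>w(k)\}}.
\end{equation}
Note that $\abs{u}=\abs{\mu}+\ell(w)$.

\begin{lemma}\label{Lem_code}
The map $(\mu,w)\mapsto u$ is a bijection onto $\Comp_n$. Order $\Comp_n$
lexicographically by the words
$(\mu_n,-w(n),\mu_{n-1},-w(n-1),\dots)$. Then $\ip{p_u}{x^v}=0$ if $v$
strictly precedes $u$, and
\[
\alpha_u:=\ip{p_u}{x^u}=\prod_{k=1}^n
\qbin{\mu_k+a_{w(1)}+\dots+a_{w(k)}-1}{a_{w(k)}-1}\neq0.
\]
\end{lemma}

\begin{proof}
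We use induction on $n$, the case $n=1$ being clear. With $j=w(n)$,
equation \eqref{Eq_code} implies
\begin{equation}\label{Eq_top}
u_j+j-n=\mu_n,\qquad u_i+i-n+\chi(i<j)\leq\mu_n\quad(i\neq j).
\end{equation}
So $j$ is the first index at which $u_i+i-n$ is maximal, and $\mu_n$ is
the maximum. The first $n-1$ entries of $\mu$ and $w$, relabelled, give
$u^{(j)}$. This proves injectivity. Conversely, any $u$ determines $j$ and
$\mu_n\geq0$ by \eqref{Eq_top}. By induction $u^{(j)}$ comes from a pair
whose last part is
$\mu_{n-1}=\max_{i\neq j}\big(u_i+i-n+\chi(i<j)\big)\leq\mu_n$. This proves
surjectivity.

If $v$ precedes or equals $u$, then $v_i+i+\chi(i<j)\leq u_j+j$ for all
$i$. Lemma~\ref{Lem_peel} gives
\[
\ip{p_u}{x^v}=\delta_{u_j,v_j}\qbin{\mu_n+\abs{a}-1}{a_j-1}
\big\langle p_{u^{(j)}},x^{v^{(j)}}\big\rangle.
\]
If $u_j=v_j$, the words of $u$ and $v$ begin with the same two letters, so
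$v^{(j)}$ precedes or equals $u^{(j)}$. The remaining claims follow by
induction.
\end{proof}

\begin{lemma}\label{Lem_facet}
If $u,v\in\Comp_n$ with $u_1=0$ and $v_1>0$, then $\ip{p_u}{x^v}=0$.
\end{lemma}

\begin{proof}
We have $p_uD_{[n]}=h_{u_2}(X_2)\cdots h_{u_n}(X_n)D_{[n]}$. For
$j=2,\dots,n$ in turn, apply Lemma~\ref{Lem_split} to the factor with label
$j$. In each resulting term this removes an index $i_j$ from the current
set $I$, and we use \eqref{Eq_branch} to remove $x_{i_j}$ from the
remaining alphabets. For $l\in I\setminus i_j$, the monomials split off in
this step have degree at most $b_{l,i_j}-b_{lj}$ in $x_l$.

After $n-1$ steps no factor $h$ is left, and $I=\{l\}$ for some $l$. The
degree of the corresponding term in $x_l$ is at most
\[
\sum_{i\neq l}b_{li}-\sum_{j\neq1}b_{lj}=b_{l1}-b_{ll}=-\chi(l>1).
\]
This is less than $v_l$, so $x^v$ does not occur.
\end{proof}

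\begin{proof}[Proof of Theorem~\ref{Thm_tour} for transitive $T$]
Denote the determinant by $\Delta_d(a)$, and put $\Delta_{-1}(a)=1$. For
$n=1$ both sides equal $1$, so let $n\geq2$. Put
$F=\{u\in\Comp_n(d):u_1=0\}$ and write $u'$ for $u^{(1)}$. Let $\omega$ be
the determinant of the matrix whose $(u,v)$ entry, for $u,v\in F$, is the
coefficient of $x^v$ in $p_u$. By \eqref{Eq_stable} this entry is also the
coefficient of $x^{v'}$ in $p_{u'}$. Lemma~\ref{Lem_code} in $n-1$
variables therefore gives
\[
\omega\,\Delta_d(a')=\prod_{u\in F}\alpha_{u'}.
\]

In the matrix $(\ip{x^u}{x^v})_{u,v\in\Comp_n(d)}$, replace $x^u$ by $p_u$
in the rows $u\in F$. This multiplies the determinant by $\omega$. By
Lemma~\ref{Lem_facet} the new matrix is block triangular. The block on $F$
is triangular by Lemma~\ref{Lem_code}. The other block is indexed by
$e_1+\Comp_n(d-1)$ and has determinant $\Delta_{d-1}(a)$. Thus
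$\omega\,\Delta_d(a)=\Delta_{d-1}(a)\prod_{u\in F}\alpha_u$, and
\begin{equation}\label{Eq_recursion}
\Delta_d(a)=\Delta_{d-1}(a)\,\Delta_d(a')
\prod_{u\in F}\frac{\alpha_u}{\alpha_{u'}}.
\end{equation}

Write $M_u$ for $M_{\mu,w}$ under the bijection \eqref{Eq_code}. We show
that $\prod_{u\in\Comp_n(d)}M_u$ also satisfies \eqref{Eq_recursion}.
Deleting the letter $1$ from $w$, together with the corresponding part of
$\mu$, gives the pair for $u'$. Neither the position of that letter nor
that part occurs in \eqref{Eq_M}, so $M_u$ does not depend on $u_1$. The
$u\notin F$ therefore contribute the product for $d-1$.

If $u\in F$, then $w(1)=1$ and $\mu_1=0$. The factors of \eqref{Eq_M} with
$i>1$ make up $M_{u'}$. Those with $i=1$ are
\[
\prod_{k=2}^nB\big(\mu_k+a_{w(2)}+\dots+a_{w(k-1)};\,a_1,\,a_{w(k)}-1\big)
=\frac{\alpha_u}{\alpha_{u'}}.
\]
The result follows by induction on $n$ and $d$.
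\end{proof}

\subsection{Nontransitive tournaments}

For a tournament $T$ on $I\subseteq[n]$, let $s_l(T)$ be the number of $i$
with $(i,l)\in T$. The expression
$x_l(x_i/x_l)_{a_i}(qx_l/x_i)_{a_l-1}$ changes sign when $i$ and $l$ are
interchanged. Hence $x^{s(T)}D_T=\pm V_I$, where
\[
V_I=D_I\prod_{\substack{i,l\in I\\ i<l}}x_l
\]
does not depend on $T$.

\begin{proof}[Proof of Theorem~\ref{Thm_tour} for nontransitive $T$]
We use induction on $n$; there are no nontransitive tournaments for
$n\leq2$. We have $X_n=x^{(a)}$ and $b_{ln}-b_{li}=\chi(l>i)$ for
$l\neq i$. So Lemma~\ref{Lem_split} with $j=n$ can be written as
\[
h_d\big(x^{(a)}\big)V_{[n]}=\sum_{i=1}^nx_i^{d+n-1}A_i\,V_{[n]\setminus i}.
\]
Let $v\in\Comp_n(d)$ and extract the coefficient of $x^{v+s(T)}$. Since
$v_i\leq d$ and $s_i(T)\leq n-1$, the $i$th summand contributes only if
$v=de_i$ and $i$ is beaten by every other vertex. Its contribution is then
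a multiple of $\CT[D_{T'}]$, where $T'$ is obtained by deleting $i$ from
$T$. As $T'$ is again nontransitive, this vanishes by the case $d=0$ of the
induction hypothesis. Hence
\[
\CT\big[x^{-v}h_d\big(x^{(a)}\big)D_T(a;x)\big]=0
\quad\text{for all $v\in\Comp_n(d)$}.
\]
The coefficients of $h_d(x^{(a)})$ thus give a nontrivial linear relation
between the rows of the matrix, and its determinant is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews75}
G. E. Andrews, \emph{Problems and prospects for basic hypergeometric
functions}, in Theory and Application of Special Functions, Academic
Press, New York, 1975, pp. 191--224.

\bibitem{AOS96}
H. Awata, S. Odake and J. Shiraishi, \emph{Integral representations of the
Macdonald symmetric polynomials}, Comm. Math. Phys. \textbf{179} (1996),
647--666.

\bibitem{BB96}
A. Bj\"orner and F. Brenti, \emph{Affine permutations of type $A$},
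Electron. J. Combin. \textbf{3} (1996), no.~2, R18.

\bibitem{BG85}
D. M. Bressoud and I. P. Goulden, \emph{Constant term identities extending
the $q$-Dyson theorem}, Trans. Amer. Math. Soc. \textbf{291} (1985),
203--228.

\bibitem{Cai14}
T. W. Cai, \emph{Macdonald symmetric functions of rectangular shapes},
J. Combin. Theory Ser. A \textbf{128} (2014), 162--179; arXiv:1308.3821.

\bibitem{Cherednik95}
I. Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat. Math.
Res. Notices (1995), 483--515.

\bibitem{HHL08}
J. Haglund, M. Haiman and N. Loehr, \emph{A combinatorial formula for
nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008),
359--383.

\bibitem{HJZ26}
Z. Huang, W. Jiang and Y. Zhou, \emph{A generalization of Kadell's
orthogonality ex-conjecture}, arXiv:2603.08041.

\bibitem{Kadell00}
K. W. J. Kadell, \emph{A Dyson constant term orthogonality relation},
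J. Combin. Theory Ser. A \textbf{89} (2000), 291--297.

\bibitem{KLW15}
Gy. K\'arolyi, A. Lascoux and S. O. Warnaar, \emph{Constant term identities
and Poincar\'e polynomials}, Trans. Amer. Math. Soc. \textbf{367} (2015),
6809--6836; arXiv:1209.0855.

\bibitem{Knop97}
F. Knop, \emph{Symmetric and non-symmetric quantum Capelli polynomials},
Comment. Math. Helv. \textbf{72} (1997), 84--100.

\bibitem{Macdonald03}
I. G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials},
Cambridge University Press, Cambridge, 2003.

\bibitem{MO79}
A. W. Marshall and I. Olkin, \emph{Inequalities: Theory of Majorization and
Its Applications}, Academic Press, New York, 1979.

\bibitem{MN98}
K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric
Macdonald polynomials}, Duke Math. J. \textbf{91} (1998), 621--634;
arXiv:q-alg/9610014.

\bibitem{Sahi96}
S. Sahi, \emph{A new scalar product for nonsymmetric Jack polynomials},
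Internat. Math. Res. Notices (1996), 997--1004.

\bibitem{ZB85}
D. Zeilberger and D. M. Bressoud, \emph{A proof of Andrews' $q$-Dyson
conjecture}, Discrete Math. \textbf{54} (1985), 201--224.

\bibitem{Zhou21a}
Y. Zhou, \emph{On the $q$-Dyson orthogonality problem}, arXiv:1911.12479.

\bibitem{Zhou21b}
Y. Zhou, \emph{A recursion for a symmetric function generalization of the
$q$-Dyson constant term identity}, arXiv:2002.11229.

\bibitem{Zhou20}
Y. Zhou, \emph{A symmetric function generalization of the
Zeilberger--Bressoud $q$-Dyson theorem}, arXiv:2009.05365.

\end{thebibliography}

\end{document}
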